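\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\tf{\widetilde{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Counting degenerate polynomials by merging roots]
{Counting degenerate polynomials by merging their roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial is \emph{degenerate} when the quotient of some two of its
distinct roots is a root of unity. Dubickas and Sha found the order of
magnitude of the number of degenerate integer polynomials, monic or not,
of degree $n\ge2$ and height at most $H$. We give a short proof of their
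bounds. It treats all degrees at once and makes no distinction between
reducible and irreducible polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-zero sequence of algebraic numbers $u_0,u_1,\dots$ satisfying
$$
u_{k+n}+a_1u_{k+n-1}+\dots+a_nu_k=0\quad(k\ge0),
$$
where $a_1,\dots,a_n\in\Z$ and $a_n\ne0$. By the Skolem--Mahler--Lech
theorem, only finitely many of its terms vanish, unless the polynomial
$X^n+a_1X^{n-1}+\dots+a_n$ has roots $\al\ne\al'$ for which $\al/\al'$ is a
root of unity; see \cite[Section 2.1]{EPSW}. Any polynomial with such a pair
of roots is said to be \emph{degenerate}, and one would like to know how
rare these polynomials are.

The \emph{height} $H(f)$ of a polynomial $f$ is the maximum of the absolute
values of its coefficients. Let $D_n(H)$ be the number of degenerate monic
$f\in\Z[X]$ with $\deg f=n$ and $H(f)\le H$. We write $U\ll V$, $V\gg U$ or
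$U=O(V)$ if $|U|\le cV$ for some $c>0$ depending on $n$ alone, and
$U\asymp V$ if $U\ll V\ll U$.

Our purpose is to give a simpler proof of the main theorem of Dubickas and
Sha \cite[Theorem 1.1]{DS}.

\begin{theorem}\label{main}
Let $n\ge2$ and $H\ge2$ be integers. Then
$$
D_2(H)\asymp H,\qquad D_3(H)\asymp H\log H,\qquad
D_n(H)\asymp H^{n-2}\quad(n\ge4).
$$
\end{theorem}

The proof in \cite{DS}, which is the only earlier one known to us, counts
irreducible and reducible polynomials separately. The roots of an
irreducible polynomial are grouped into classes modulo roots of unity, as
in \cite{Dub}, and each class is replaced by its product
\cite[Proposition 3.1]{DS}. The reducible polynomials are handled by other
means. These are a preliminary bound $D_n(H)\ll H^{n-1}$ obtained from
resultants, van der Waerden's count of reducible polynomials \cite{vdW}
(reproved in \cite[Lemma 2.2]{DS2}), a lemma on linear factors, and then
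separate arguments for $n=2$, $n=3$, $n=4$ and $n\ge5$.

We observe that the first device makes this second half of the proof
unnecessary. If roots are counted with multiplicity, then the classes of
\emph{any} monic integer polynomial can be merged in the same way, and the
merged polynomial nearly determines the original one. For a degenerate
polynomial the degree drops. If it drops by two or more, the trivial count
is good enough. If it drops by exactly one, the merged polynomial has a
non-zero integer root $b$, and we sum over $b$. The three cases of
Theorem~\ref{main} then come from the single estimate
\begin{equation}\label{uniform}
D_n(H)\asymp W_n(H),\qquad\text{where}\quad
W_n(H)=\sum_{b=1}^{H}(H/b)^{n-2}.
\end{equation}

We stress that for irreducible polynomials the merging construction, and
the three properties in Lemma~\ref{merge} below, are due to Dubickas and
Sha. Summation over the size of a factor is a standard device, also used in
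\cite{DS}, and our examples for the lower bound are a variant of theirs.
What is new is to apply the construction to all polynomials and to sort
them by the number of classes instead of by factorization. No result of
\cite{DS} is assumed. The separate estimates for irreducible and reducible
polynomials obtained there are not needed, and we do not reprove them.

The same argument yields \cite[Theorem 1.4]{DS}, which concerns the number
$D_n^*(H)$ of all degenerate $f\in\Z[X]$, monic or not, with $\deg f=n$ and
$H(f)\le H$.

\begin{theorem}\label{nonmonic}
Let $n\ge2$ and $H\ge2$ be integers. Then
$$
D_2^*(H)\asymp H^2,\qquad D_3^*(H)\asymp H^2\log H,\qquad
D_n^*(H)\asymp H^{n-1}\quad(n\ge4).
$$
\end{theorem}

Section~\ref{prelim} describes the construction. Theorem~\ref{main} is
proved in Section~\ref{monic}, and Theorem~\ref{nonmonic} in
Section~\ref{general}.

\section{Preliminaries}\label{prelim}

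The \emph{Mahler measure} of $g=c(X-\gamma_1)\cdots(X-\gamma_d)\in\C[X]$,
where $c\ne0$, is
$$
M(g)=|c|\prod_{i=1}^d\max\{1,|\gamma_i|\}.
$$
It is multiplicative, and $M(g)\ge1$ when $g\in\Z[X]$. We use the classical
inequalities
\begin{equation}\label{Mahler}
2^{-d}H(g)\le M(g)\le\sqrt{d+1}\,H(g);
\end{equation}
see \cite[(3.12)]{Wal}. By the first of them, for $0\le d\le n$ and real
$Y\ge1$ we have
\begin{equation}\label{count}
\#\{g\in\Z[X]:\ g\text{ monic},\ \deg g=d,\ M(g)\le Y\}\ll Y^d.
\end{equation}

Call two complex numbers \emph{equivalent} if one is the other multiplied
by a root of unity; thus $0$ is equivalent only to itself. Let $f\in\Z[X]$
be monic of degree $n$. List its $n$ roots with multiplicity, and split the
list into equivalence classes $C_1,\dots,C_s$. These are multisets whose
sizes add up to $n$. Define
$$
\be_j=\prod_{\al\in C_j}\al,\qquad \tf(X)=(X-\be_1)\cdots(X-\be_s).
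$$

\begin{lemma}\label{merge}
On monic integer polynomials of degree $n$, the map $f\mapsto\tf$ has the
following properties:
\begin{itemize}
\item[(i)] $\tf\in\Z[X]$;
\item[(ii)] $M(\tf)=M(f)$;
\item[(iii)] every polynomial has $O(1)$ preimages.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the splitting field of $f$ over $\Q$.

(i) Each element of $\Gal(K/\Q)$ permutes the roots of $f$, preserving
multiplicities and equivalence. So it permutes the classes, and hence the
factors $X-\be_j$. The coefficients of $\tf$ are therefore rational, and
they are algebraic integers.

(ii) The members of $C_j$ have equal moduli, so
$$
\max\{1,|\be_j|\}=\prod_{\al\in C_j}\max\{1,|\al|\}.
$$

(iii) Only finitely many roots of unity have degree at most $n!$. Let
$N=N(n)$ be the least common multiple of their orders. Since
$[K:\Q]\le n!$, equivalent roots of $f$ have the same $N$th power. Thus
$\al^{\ell N}=\be_j^N$ for $\al\in C_j$, where $\ell$ is the size of $C_j$.
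It follows that all the roots of $f$ are among the solutions of the
equations
$$
X^{\ell N}=\be_j^N\qquad(1\le\ell\le n,\ 1\le j\le s).
$$
These form a set of at most $n^3N$ numbers, which depends only on $\tf$
and $n$. This leaves at most $(n^3N)^n$ possibilities for $f$.
\end{proof}

\section{Sharp bounds for $D_n(H)$}\label{monic}

\begin{proof}[Proof of Theorem~\ref{main}]
For $H\ge2$ we have $W_2(H)=H$, $W_3(H)\asymp H\log H$, and
$W_n(H)\asymp H^{n-2}$ when $n\ge4$. So it suffices to prove
\eqref{uniform}.

\emph{Upper bound.} Put $T=nH$, and let $f$ be counted by $D_n(H)$. Then
$M(\tf)=M(f)\le T$, by Lemma~\ref{merge}(ii) and \eqref{Mahler}. By
Lemma~\ref{merge}(iii), it is enough to count the possible polynomials
$\tf\in\Z[X]$. Take roots $\al\ne\al'$ of $f$ whose quotient is a root of
unity. They are non-zero and lie in the same class, so $\deg\tf\le n-1$.

By \eqref{count}, there are $O(T^{n-2})$ possible $\tf$ of degree at most
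$n-2$.

Suppose that $\deg\tf=n-1$. Then $\{\al,\al'\}$ is a class, and every other
class has size one. Hence the Galois group maps $\{\al,\al'\}$ to itself,
and the algebraic integer $b=\al\al'$ is a non-zero rational integer.
Therefore
$$
\tf=(X-b)g,\qquad |b|\,M(g)\le T,
$$
with $g\in\Z[X]$ monic of degree $n-2$. In particular, $1\le|b|\le T$, and
for each $b$ there are $O((T/|b|)^{n-2})$ possible $g$, by \eqref{count}.
Altogether,
$$
D_n(H)\ll T^{n-2}+\sum_{b=1}^{T}(T/b)^{n-2}\ll W_n(nH)\ll W_n(H).
$$

\emph{Lower bound.} Take an integer $b$ with $1\le b\le H$ and a monic
$g\in\Z[X]$ of degree $n-2$ with coefficients in $[0,H/b]$. For each $b$
there are $(\lfloor H/b\rfloor+1)^{n-2}\ge(H/b)^{n-2}$ such $g$. The
polynomial
$$
f=(X^2-b)g
$$
has the roots $\pm\sqrt b$, so it is degenerate. Its height is at most $H$,
because both $X^2g$ and $bg$ have coefficients in $[0,H]$. A given $f$
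arises from at most $n$ pairs $(b,g)$, since its root $\sqrt b$ determines
the pair. Hence $D_n(H)\ge W_n(H)/n$.
\end{proof}

\section{Proof of Theorem~\ref{nonmonic}}\label{general}

We have to show that $D_n^*(H)\asymp HW_n(H)$. For $f\in\Z[X]$ of degree
$n$ with leading coefficient $a_0$, form $\be_1,\dots,\be_s$ as before and
put
$$
\tf(X)=a_0(X-\be_1)\cdots(X-\be_s).
$$
Lemma~\ref{merge} holds for this map too. In (i) we use the classical fact
that, if $f=a_0(X-\al_1)\cdots(X-\al_n)\in\Z[X]$, then
$a_0\prod_{i\in I}\al_i$ is an algebraic integer for every
$I\subseteq\{1,\dots,n\}$; see \cite[Section 3.1]{Wal}. The proofs of (ii)
and (iii) are unchanged, as $f$ and $\tf$ have the same leading
coefficient. When $g$ is not required to be monic, the bound in
\eqref{count} becomes $O(Y^{d+1})$.

\emph{Upper bound.} Again $M(\tf)\le T=nH$ and $\deg\tf\le n-1$. There are
$O(T^{n-1})$ possible $\tf$ of degree at most $n-2$. If $\deg\tf=n-1$, then
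the product of the unique class of size two is rational, say $b/a$ in
lowest terms. By Gauss's lemma, $\tf=(aX-b)g$ with $g\in\Z[X]$ of degree
$n-2$. Put $k=M(aX-b)=\max\{|a|,|b|\}$, so that $kM(g)\le T$. For each
$k\le T$ there are $O(k)$ pairs $(a,b)$ and $O((T/k)^{n-1})$ polynomials
$g$. Therefore
$$
D_n^*(H)\ll T^{n-1}+\sum_{k=1}^Tk(T/k)^{n-1}\ll TW_n(T)\ll HW_n(H).
$$

\emph{Lower bound.} Consider $f=(aX^2-b)g$, where $a$ and $b$ are coprime
integers with $1\le a\le b\le H$, and $g\in\Z[X]$ has degree $n-2$ and
coefficients in $[1,H/b]$. As in Section~\ref{monic}, each such $f$ is
degenerate, has height at most $H$, and arises at most $n$ times. With
$\varphi$ denoting Euler's function, we obtain
$$
D_n^*(H)\ge\frac1n\sum_{b=1}^H\varphi(b)\lfloor H/b\rfloor^{n-1}
\gg H\sum_{b=1}^H\frac{\varphi(b)}{b}\,(H/b)^{n-2}.
$$
The formula $\sum_{b\le x}\varphi(b)\sim3x^2/\pi^2$
\cite[Theorem 330]{HW} implies that $\sum_{b\le x}\varphi(b)/b\gg x$ for
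$x\ge1$. Since $(H/b)^{n-2}$ is non-increasing in $b$, partial summation
gives $D_n^*(H)\gg HW_n(H)$. \qed

\end{document}
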